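\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\E}{\mathrm{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Do}{D^{\mathrm{orb}}}
\newcommand{\Di}{D^{\mathrm{iid}}}
\newcommand{\mmse}{\operatorname{mmse}}
\newcommand{\te}{\tilde{\varepsilon}}

\title{Exact Minimax Prediction on All Solid Symmetric Sets\\ in Infinite Sequence Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider Kullback--Leibler prediction in the Gaussian sequence model when the shape of the parameter space is unknown.
First, we construct one explicit Bayesian predictive distribution whose maximum risk is at most $R^*+C(1+R^*)/\log^{1/4}(2+R^*)$ on every solid set that is symmetric within dyadic levels or monotone in the index, where $R^*$ is the minimax risk of that set.
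The bound holds at every noise level, and uniformly as the future observation becomes arbitrarily more precise than the current one.
It gives adaptation with the exact constant to ordered ellipsoids, Besov bodies, strong and weak $l_p$ balls and sparse classes at once.
Second, for comparable noise levels, we reduce the minimax risk of each such set to a univariate Bayes problem.
Third, we determine the exact asymptotic minimax risk of Besov bodies.
Finally, we show that the posterior can be sampled through a log-concave distribution.
\end{abstract}

\section{Introduction}

Let $\theta\in l_2$ be unknown. We observe $X$ and predict $Y$, where
\[
X_i=\theta_i+\varepsilon W_i,\qquad Y_i=\theta_i+\te\widetilde W_i,\qquad i\in\mathbb N,
\]
and all $W_i,\widetilde W_i$ are independent standard normal variables. Write $Q_\theta$ for the law of $Y$ and $\gamma=\te/\varepsilon$. The risk of a predictive distribution $\widehat Q$ and the minimax risk of a set $\Theta$ are
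\[
R(\theta,\widehat Q)=\E_\theta\,\mathrm{KL}\big(Q_\theta\,\|\,\widehat Q(\cdot\,;X)\big),\qquad
R^*(\Theta)=\inf_{\widehat Q}\sup_{\theta\in\Theta}R(\theta,\widehat Q).
\]

Exact asymptotics of $R^*$ have been obtained one family at a time. Xu and Liang \cite{XL} treated ellipsoids of growing dimension, and Xu and Zhou \cite{XZ} adapted to the radius of a Euclidean ball. Yano and Komaki \cite{YK} treated infinite-dimensional ellipsoids and proved that a blockwise Stein prior adapts to the Sobolev scale as $\varepsilon\to0$. They left two problems: other parameter spaces, and results for fixed $\varepsilon$. For $k$-sparse vectors in $\R^n$, Mukherjee and Johnstone \cite{MJ15,MJ22} found the exact constant, which Gaussian predictive distributions do not attain. Their procedures, and the exactly minimax horseshoe of Zhai and Ro\v{c}kov\'a \cite{ZR}, use the value of $k$. The results of \cite{Roc,ZR} for unknown $k$ hold up to constant factors. To our knowledge, the exact predictive risk of a general Besov body was not known.

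We address both problems of \cite{YK} for two large classes of sets. A set is \emph{solid} if it contains $\theta'$ whenever it contains $\theta$ and $|\theta'_i|\le|\theta_i|$ for all $i$. Let $\mathcal I_m=\{2^m,\ldots,2^{m+1}-1\}$, $m\geq0$, be the dyadic levels.
\begin{itemize}
\item[(S)] $\Theta\subset l_2$ is \emph{symmetric} if it is solid and invariant under the permutations of each level $\mathcal I_m$.
\item[(M)] $\Theta\subset l_2$ is \emph{monotone} if it is solid and has the following property. For $\theta\in\Theta$, a finite set $F\subset\mathbb N$ and an injection $\sigma:F\to\mathbb N$ with $\sigma(i)\le i$, the vector with entries $\theta_i$ at the positions $\sigma(i)$ and zeros elsewhere lies in $\Theta$.
\end{itemize}
Class (S) contains all Besov bodies, strong and weak $l_p$ balls and sparse classes. Class (M) contains all ellipsoids and $l_p$ bodies with non-decreasing weights, and all hyperrectangles with non-increasing sides. We assume no convexity, compactness or regularity.

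Theorem \ref{thm:main} gives one Bayesian predictive distribution that is minimax on all these sets, up to a factor that tends to one as $R^*(\Theta)\to\infty$. It is a non-asymptotic inequality, and its constant depends only on an upper bound for $\gamma$. It therefore includes long horizons $\gamma\to0$, where prediction approaches universal coding. Theorem \ref{thm:formula} expresses $R^*(\Theta)$ through univariate Bayes risks, and Corollary \ref{cor:besov} evaluates it for Besov bodies.

Our prior is exchangeable within blocks and \emph{periodic} in each coordinate. Exchangeability replaces the rotation invariance of Stein's prior \cite{Kom,GLX}. Periodicity makes the parameter space compact without creating a boundary. It suits solid sets because reduction modulo a period never increases the size of a coordinate.

Several ideas come from elsewhere. Competing with the empirical distribution of the coordinates is Robbins's compound decision program \cite{Rob}. In point estimation it led to exact adaptation over Besov bodies \cite{Zh} and over $l_p$ balls with radii in a wide range \cite{JZ}, building on the minimax Bayes theory of \cite{DJ98}. Bayesian versions of the program are studied in \cite{IK}, and estimation on symmetric norm balls, up to logarithmic factors, in \cite{Ney}. Permutation priors are compared with product priors in \cite{GR,HNW,LH}, and \cite{HNW} uses this comparison with the I--MMSE formula for a minimax lower bound. We need a comparison with small \emph{relative} error, down to vectors with one nonzero coordinate, and we prove it directly. We also use the method of types \cite{Csi}, a slab modelled on Elias's integer codes \cite{Eli}, slowly growing blocks as in \cite{CT}, and the modulo reduction familiar from lattice coding \cite{FTC}. Mixing predictive densities \cite{Yang} adapts to a countable list of sets whose minimax rules are given, but it identifies neither those rules nor their risks.

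Section \ref{sec:circle} transfers prediction to a circle. Section \ref{sec:adapt} proves adaptation, and Section \ref{sec:risk} determines the minimax risk. Section \ref{sec:sampling} treats sampling, and Section \ref{sec:disc} discusses the scope of the results.

\section{Prediction on the line and prediction on a circle}\label{sec:circle}

Fix $\gamma_0\ge1$ and assume $\gamma\le\gamma_0$ throughout. The letters $C,c,n_0$ denote positive constants that depend only on $\gamma_0$. Unless stated otherwise, we measure $\theta$ in the unit
\[
v=(\varepsilon^{-2}+\te^{-2})^{-1/2}.
\]
This preserves (S) and (M). Then $X$ has precision $s=\gamma^2/(1+\gamma^2)$, $Y$ has precision $1-s$, and $s\le s_0:=\gamma_0^2/(1+\gamma_0^2)<1$.

For $\vartheta\sim\pi$ on $\R^m$ and a standard normal vector $Z$, let $I_u(\pi)$ be the mutual information between $\vartheta$ and $X_u=\vartheta+Z/\sqrt u$. Let $\mmse_u(\pi)=\E\|\vartheta-\E[\vartheta|X_u]\|^2$. For boundedly supported $\pi$, the smallest $\pi$-average predictive risk is
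\begin{equation}\label{eq:Delta}
\Delta(\pi):=\frac12\int_s^1\mmse_u(\pi)\,du=I_1(\pi)-I_s(\pi);
\end{equation}
see \cite{BGX,GSV}. The integral defines $\Delta$ for every $\pi$. The functional $\Delta$ is concave, additive over products, and at most $(m/2)\log(1/s)$. Also $I_u(\pi)\le u\E\|\vartheta\|^2/2$. If $\pi$, padded with zeros, is supported in $\Theta$, then $\Delta(\pi)\le R^*(\Theta)$.

For $\theta\in\R^n$ define the following.
\begin{itemize}
\item $\pi_\theta$ is the uniform distribution on the signed permutations of $\theta$.
\item $G_\theta=(2n)^{-1}\sum_i(\delta_{\theta_i}+\delta_{-\theta_i})$, and $\rho(\theta)=n\Delta(G_\theta)$.
\item $T(\theta)$ is the supremum of $\Delta$ over priors on the box $\prod_i[-|\theta_i|,|\theta_i|]$.
\item $V(\theta)$ is the supremum of $\Delta$ over priors on the union of all permutations of this box.
\end{itemize}
Thus $T\le V$, and both are non-decreasing in each $|\theta_i|$.

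For a block of size $n$, put
\[
L=1+\log n,\qquad \eta=e^{-\sqrt L},\qquad M=e^{L^{1/3}},\qquad P=L^2/\sqrt s .
\]
Let $\T=\R/P\mathbb Z$, represented by $(-P/2,P/2]$. Write $\ell(x)=\log(e+|x|)$, and let $\nu$ be the distribution on $\T$ with density proportional to $\{(e+|x|)\ell(x)^2\}^{-1}$.

A probability $\pi$ on $\T^m$ lifts to a periodic, improper prior on $\R^m$ whose posteriors are proper. We write $R(\theta,\pi)$ for the risk of its Bayesian predictive distribution. Let $D_u(\theta,\pi)$ be the Kullback--Leibler divergence of the law of $\theta+Z/\sqrt u \bmod P$ from the law of $\vartheta+Z/\sqrt u\bmod P$, $\vartheta\sim\pi$. Let $\tilde I_u(\pi)\le I_u(\pi)$ be the mutual information when $X_u$ is reduced modulo $P$. For $\theta\in\T^m$ set
\[
\Do_u(\theta)=D_u(\theta,\pi_\theta)=\tilde I_u(\pi_\theta),\qquad
\Di_u(\theta)=D_u(\theta,G_\theta^{\otimes m})=m\tilde I_u(G_\theta).
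\]
Clearly,
\begin{equation}\label{eq:dom}
\pi\ge w\pi'\quad\Longrightarrow\quad D_u(\theta,\pi)\le D_u(\theta,\pi')+\log(1/w).
\end{equation}

\begin{lem}\label{lem:basic}
Let $u\in[s,1]$, $m\le n$, and let $\pi$ be a probability on $\T^m$.
\begin{enumerate}
\item[(i)] $|R(\theta,\pi)-D_1(\theta,\pi)+D_s(\theta,\pi)|\le Cm\eta/n$. If $G$ is supported in $[-P/3,P/3]$, then $I_u(G)-\tilde I_u(G)\le C\eta/n$.
\item[(ii)] If $\pi$ is invariant under signed permutations, then $D_u(\theta,\pi)\ge\Do_u(\theta)$. If $G$ is symmetric, then $D_u(\theta,G^{\otimes m})\ge\Di_u(\theta)$.
\item[(iii)] $\theta\mapsto D_u(\theta,\pi)^{1/2}$ is Lipschitz on $\R^m$ with constant $(u/2)^{1/2}$, and $D_u(\theta,\delta_0)\le u\|\theta\|^2/2$.
\item[(iv)] $D_u(x,\nu)\le\ell(x)+2\log\ell(x)+C$ for $x\in\T$.
\end{enumerate}
\end{lem}

The proof is in Appendix \ref{app}.

\section{Minimax adaptive predictive distribution}\label{sec:adapt}

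\subsection{Principal theorem of Section \ref{sec:adapt}}

We first define the prior for one block. Let
\[
A=\min\{P/2,M^3\},\qquad K=\lceil 4LM^7\rceil,\qquad x_k=Ae^{-k/M^7}\quad(1\le k\le K).
\]
Then $x_K\le1/n$. For $w=(w_0,\ldots,w_{K+1})$ in the probability simplex, put
\[
G^{(w)}=w_0\delta_0+\sum_{k=1}^Kw_k\frac{\delta_{x_k}+\delta_{-x_k}}2+w_{K+1}\nu,
\qquad
G^{\mathrm{sp}}=\Big(1-\frac\eta n\Big)\delta_0+\frac\eta n\,\nu .
\]
With $dw$ the uniform probability on the simplex, the prior on $\T^n$ is
\begin{equation}\label{eq:prior}
\Pi_n=(1-\eta)\,(G^{\mathrm{sp}})^{\otimes n}+\eta\int (G^{(w)})^{\otimes n}\,dw .
\end{equation}
It is invariant under signed permutations. Let $Q_n$ be the Bayesian predictive distribution of its periodic lift.

Next we define the blocks. Split each level $\mathcal I_m$, $m\ge1$, into $m$ intervals, starting at the integers $\lceil2^{m+l/m}\rceil$, $0\le l<m$. Together with $\mathcal I_0$ this gives consecutive blocks $B_1,B_2,\ldots$. Let $n_j$ be their sizes, and let $L_j,\eta_j$ be the corresponding values of $L,\eta$. For a block in level $m$ we have $n_j\asymp2^m/(m+1)$, and
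\begin{equation}\label{eq:blocks}
L_j\asymp m+1,\qquad n_j\le(1+C/L_j)\,n_{j-1}\ \ (j\geq2),\qquad \sum_j\eta_j<\infty .
\end{equation}
Let $Q_\infty$ be the product of the distributions $Q_{n_j}(\cdot\,;X_{B_j})$. It depends only on $\varepsilon$ and $\te$.

\begin{thm}\label{thm:main}
Let $\varepsilon>0$ and $0<\te\le\gamma_0\varepsilon$ be arbitrary.
\begin{enumerate}
\item[(i)] For every symmetric or monotone $\Theta\subset l_2$ with $R^*=R^*(\Theta)<\infty$,
\[
\sup_{\theta\in\Theta}R(\theta,Q_\infty)\le R^*+\frac{C(1+R^*)}{\log^{1/4}(2+R^*)} .
\]
\item[(ii)] In the $n$-dimensional model, for every solid, permutation invariant $\Theta\subset\R^n$,
\[
\sup_{\theta\in\Theta}R(\theta,Q_n)\le(1+CL^{-1/4})R^*(\Theta)+Ce^{-\sqrt L}.
\]
\end{enumerate}
\end{thm}

In particular, $Q_\infty$ is asymptotically minimax along every sequence of such sets and noise levels for which $R^*\to\infty$.

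\subsection{Comparison of the prior with the permutation oracle}

For $\theta\in\T^m$ put
\[
N(\theta)=\sum_i\min\{\theta_i^2,1\},\qquad F_u(\theta)=\sum_i\min\{u\theta_i^2/2,\,L\}.
\]
For $\theta\in\R^n$, all errors will be measured by
\[
r(\theta)=L^{-1/4}V(\theta)+\eta .
\]
Replacing $\theta$ by its representative in $\T^n$ leaves $R(\theta,\Pi_n)$ unchanged and does not increase $T$, $V$ or $r$.

The first lemma bounds the information in a very sparse orbit from below. Its proof is in Appendix \ref{app}.

\begin{lem}\label{lem:sparse}
Let $n\ge n_0$, $n/2\le m\le n$ and $u\in[s,1]$. If $\theta\in\T^m$ and $N(\theta)\le M^9$, then
\[
\Do_u(\theta)\ge(1-CL^{-1/2})F_u(\theta)-C\eta .
\]
\end{lem}

The second lemma collects lower bounds for Bayes risks.

\begin{lem}\label{lem:lower}
Let $\theta\in\T^n$.
\begin{enumerate}
\item[(i)] $N(\theta)\le CV(\theta)$.
\item[(ii)] If $n\ge n_0$ and $N(\theta)\le M^9$, then $F_1(\theta)\le C\{V(\theta)+\eta\}$.
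\item[(iii)] For $x\in\T$, the uniform distribution $U_x$ on $[\,|x|/(2L^2),|x|/L^2\,]$ satisfies
$I_1(U_x)\ge\ell(x)-2\log L-C$ and $I_s(U_x)\le1/8$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The uniform prior on $\{\pm a\}$ has
\begin{equation}\label{eq:sign}
I_1=a^2-\E\log\cosh\{a(a+Z)\}\ge a^2(1-a^2)/2,
\end{equation}
because $\log\cosh x\le x^2/2$. Hence its Bayes risk is at least $a^2(1-s_0-a^2)/2$. Use the product of these priors with $a_i^2=\frac12(1-s_0)\min\{\theta_i^2,1\}$.

(ii) Let $\theta^*_i=\min\{|\theta_i|,\sqrt L\}$. By Lemma \ref{lem:sparse},
\[
V(\theta)\ge\Do_1(\theta^*)-s\|\theta^*\|^2/2\ge(1-s_0-CL^{-1/2})\|\theta^*\|^2/2-C\eta .
\]
Moreover $F_1(\theta)\le\|\theta^*\|^2$.

(iii) Adding independent noise does not decrease differential entropy. So $I_1(U_x)$ is at least $\log\{|x|/(2L^2)\}-C$, and it is non-negative. Also $I_s(U_x)\le s\{P/(2L^2)\}^2/2=1/8$.
\end{proof}

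The third lemma shows that both $\Pi_n$ and the best product prior are nearly as good as the oracle that knows the orbit of $\theta$.

\begin{lem}\label{lem:mf}
Let $n\ge n_0$, $u\in[s,1]$, and $\theta\in\T^n$ with $\|\theta\|_\infty\le A$. Then $D_u(\theta,\Pi_n)$ and $\Di_u(\theta)$ both lie between $\Do_u(\theta)$ and $\Do_u(\theta)+Cr(\theta)$.
\end{lem}

\begin{proof}
The lower bounds are Lemma \ref{lem:basic}(ii). For the upper bounds we distinguish two cases.

Suppose $N(\theta)>M^9$. Round each coordinate toward zero to a point of $\{0,\pm x_1,\ldots,\pm x_K\}$, and call the result $\xi$. Then
\[
\|\theta-\xi\|\le\min\{\|\theta\|,\ M^{-7}\|\theta\|+n^{-1/2}\},\qquad \|\theta\|^2\le M^6N(\theta)\le M^6n .
\]
Put $\delta=\|\theta-\xi\|/\sqrt2$. By Lemma \ref{lem:basic}(ii) and (iii),
\[
D_u(\theta,\pi_\xi)^{1/2}\le D_u(\xi,\pi_\xi)^{1/2}+\delta\le D_u(\xi,\pi_\theta)^{1/2}+\delta\le\Do_u(\theta)^{1/2}+2\delta .
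\]
Since $\Do_u(\theta)\le\|\theta\|^2/2$, we obtain
\begin{equation}\label{eq:round}
D_u(\theta,\pi_\xi)\le\Do_u(\theta)+4\|\theta-\xi\|\,\|\theta\|\le\Do_u(\theta)+4\{N(\theta)/M+M^3\}.
\end{equation}
This inequality holds in every dimension $m\le n$, whatever the value of $N(\theta)$.

Under the second component of \eqref{eq:prior}, the numbers of coordinates drawn from the $K+2$ categories are uniformly distributed over at most $(n+1)^{K+1}$ possibilities. Given these numbers, the positions and signs are uniform. Under $G_\xi^{\otimes n}$, the most likely count vector is that of $\xi$. Hence $\Pi_n$ and $G_\xi^{\otimes n}$ both dominate
\begin{equation}\label{eq:types}
\eta\,(n+1)^{-(K+1)}\pi_\xi\ \ge\ e^{-M^8}\pi_\xi .
\end{equation}
By \eqref{eq:dom}, \eqref{eq:round} and Lemma \ref{lem:basic}(ii), both excesses are at most $C\{N(\theta)/M+M^8\}\le CN(\theta)/M$. Lemma \ref{lem:lower}(i) bounds this by $Cr(\theta)$.

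Suppose $N(\theta)\le M^9$. By \eqref{eq:dom} and Lemma \ref{lem:basic}(iii) and (iv), for all $x\in\T$,
\begin{equation}\label{eq:sp}
D_u(x,G^{\mathrm{sp}})\le\min\big\{ux^2/2+2\eta/n,\ L+\sqrt L+\ell(x)+2\log\ell(x)+C\big\}.
\end{equation}
For $|x|\le M^3$ the second entry is at most $L+C\sqrt L$. So both quantities are at most
\[
\sum_iD_u(\theta_i,G^{\mathrm{sp}})+2\eta\le(1+CL^{-1/2})F_u(\theta)+4\eta .
\]
Now apply Lemma \ref{lem:sparse}, the inequality $F_u\le F_1$, and Lemma \ref{lem:lower}(ii).
\end{proof}

\subsection{Oracle inequalities for one block}

We treat moderate and long horizons separately. At moderate horizons the circle can be folded onto an interval at little cost.

\begin{lem}\label{lem:moderate}
Let $n\ge n_0$ and $s\ge M^{-4}$. For every $\theta\in\R^n$ there is $\theta'$ with $|\theta'_i|\le|\theta_i|$ for all $i$ such that
\[
\max\{R(\theta,\Pi_n),\rho(\theta)\}\le\rho(\theta')+Cr(\theta),\qquad\rho(\theta')\le V(\theta)+Cr(\theta).
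\]
\end{lem}

\begin{proof}
Here $A=P/2$, so Lemma \ref{lem:mf} applies on all of $\T^n$. Put $\tilde\rho(\theta)=\Di_1(\theta)-\Di_s(\theta)$, with $\theta$ reduced modulo $P$. Lemmas \ref{lem:basic}(i) and \ref{lem:mf} give
\[
R(\theta,\Pi_n)\le\tilde\rho(\theta)+Cr(\theta).
\]
The Bayes risk $\Delta(G_\theta)$ is at most the $G_\theta$-average risk of the predictor based on the periodic lift of $G_\theta\bmod P$. Thus Lemma \ref{lem:basic}(i) also gives $\rho(\theta)\le\tilde\rho(\theta)+C\eta$. From now on we may assume $\theta\in\T^n$.

For a cut point $t\in[P/4,P/3]$, define $\theta'_i=|\theta_i|$ if $|\theta_i|\le t$, and $\theta_i'=P/2-|\theta_i|$ otherwise. Then $|\theta_i'|\le\min\{|\theta_i|,P/3\}$. Let $\vartheta\sim G_\theta$, $J=1\{|\vartheta|>t\}$, and $\vartheta'=\vartheta+JP/2\bmod P$. Then $\vartheta'\sim G_{\theta'}$. Let $X_u,X'_u$ be the corresponding observations on $\T$. The chain rule gives
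\[
\tilde I_u(G_\theta)=I(J;X_u)+I(\vartheta;X_u|J),\qquad
\tilde I_u(G_{\theta'})=I(J;X'_u)+I(\vartheta';X'_u|J).
\]
The two conditional informations are equal, since given $J$ the map $\vartheta\mapsto\vartheta'$ is a rotation. Also $I(J;X_1')\ge I(J;X_s')$ and $I(J;X_1)-I(J;X_s)\le H(J|X_s)$, where $H$ denotes entropy. Therefore
\[
\tilde\rho(\theta)\le\tilde\rho(\theta')+nH(J|X_s).
\]

Let $p_t$ be the probability that $1\{|X_s|>t\}\ne J$. This event requires $t$ to lie between $|\vartheta|$ and $|X_s|$, which differ by at most $|Z|P/L^2$. If $|\vartheta|\le1$, it also requires $|Z|\ge L^2/4-1$. Averaging over $t\in[P/4,P/3]$, we find a cut point with
\[
p_t\le 12N(\theta)/(nL^2)+Ce^{-cL^4}.
\]
By Fano's inequality, $H(J|X_s)\le p_t\log(e/p_t)\le2Lp_t+n^{-2}$. Hence $nH(J|X_s)\le CN(\theta)/L+C\eta\le Cr(\theta)$. Since $\|\theta'\|_\infty\le P/3$, Lemma \ref{lem:basic}(i) gives $\tilde\rho(\theta')\le\rho(\theta')+C\eta$. This proves the first inequality.

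For the second, note that $I_s(\pi_{\theta'})\le nI_s(G_{\theta'})$, because the noise is independent across coordinates. Lemmas \ref{lem:mf} and \ref{lem:basic}(i) then give
\[
V(\theta)\ge I_1(\pi_{\theta'})-I_s(\pi_{\theta'})\ge\Do_1(\theta')-nI_s(G_{\theta'})\ge\rho(\theta')-Cr(\theta).\qedhere
\]
\end{proof}

At long horizons the current observation serves only to locate each coordinate within a period. The slab $\nu$ accounts for the large coordinates.

\begin{lem}\label{lem:long}
Let $n\ge n_0$ and $s<M^{-4}$. Then $R(\theta,\Pi_n)\le V(\theta)+Cr(\theta)$ for every $\theta\in\R^n$.
\end{lem}

\begin{proof}
Assume $\theta\in\T^n$, and note that $A\ge M$. Let $J=\{i:|\theta_i|>M\}$ and $k=|J|$. Let $\theta^\circ\in\T^{n-k}$ consist of the other coordinates. Put
\[
\Lambda=\log\binom nk+\Do_1(\theta^\circ)+\sum_{i\in J}\ell(\theta_i),
\]
where the middle term is zero if $k=n$. By Lemma \ref{lem:basic}(i), $R(\theta,\Pi_n)\le D_1(\theta,\Pi_n)+C\eta$. It therefore suffices to prove
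\[
D_1(\theta,\Pi_n)\le\Lambda+Cr(\theta)\qquad\text{and}\qquad\Lambda\le V(\theta)+Cr(\theta).
\]

We begin with the error terms. Let $k'\geq k$ be the number of coordinates with $|\theta_i|>\sqrt M/2$. For each of them $\ell(\theta_i)\ge L^{1/3}/3$, and so $\Delta(U_{\theta_i})\ge\ell(\theta_i)/2$ by Lemma \ref{lem:lower}(iii). Thus the sum of their values $\ell(\theta_i)$ is at most $2V(\theta)$. Consequently
\begin{equation}\label{eq:large}
k'+\sum_{i\in J}\{\log\ell(\theta_i)+\log L\}\le C\,\frac{\log L}{L^{1/3}}\,V(\theta)\le Cr(\theta).
\end{equation}

First we bound $D_1(\theta,\Pi_n)$. Suppose $N(\theta)>M^9$, and let $\xi$ be the rounding of $\theta^\circ$. As in \eqref{eq:types}, $\Pi_n$ dominates $e^{-M^8}\binom nk^{-1}$ times the product of $\pi_\xi$ on $J^c$ and $\nu^{\otimes k}$ on $J$. The bound follows from \eqref{eq:dom}, \eqref{eq:round}, \eqref{eq:large} and Lemmas \ref{lem:basic}(iv) and \ref{lem:lower}(i).

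Suppose instead $N(\theta)\le M^9$. Then $k\le M^9\le n/2$, and \eqref{eq:sp} and \eqref{eq:large} give
\[
D_1(\theta,\Pi_n)\le(1+CL^{-1/2})\{F_1(\theta^\circ)+kL\}+\sum_{i\in J}\ell(\theta_i)+Cr(\theta).
\]
We have $\log\binom nk\ge k(L-1-9L^{1/3})$ and $F_1(\theta^\circ)+kL=F_1(\theta)$. Lemma \ref{lem:sparse}, applied to $\theta^\circ$, and Lemma \ref{lem:lower}(ii) give the bound.

Second, we bound $\Lambda$. Replace each $\theta_i$, $i\in J$, by an independent draw from $U_{\theta_i}$, and apply a uniform signed permutation. The law $\pi$ of the resulting vector $\vartheta$ satisfies $\Delta(\pi)\le V(\theta)$. Let $\mathbf J$ be the random image of $J$. Given $\mathbf J$, the coordinates inside and outside $\mathbf J$ are independent. Applying the chain rule, and conditioning on the signed permutation inside $\mathbf J$, we get
\[
I_1(\pi)\ge\log\binom nk-H(\mathbf J|X_1)+I_1(\pi_{\theta^\circ})+\sum_{i\in J}I_1(U_{\theta_i}).
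\]
Except with probability $p\le2ne^{-M/8}$, all $|Z_i|\le\sqrt M/2$. On that event the set $\{i:|X_{1,i}|>\sqrt M\}$ contains $\mathbf J$ and has at most $k'$ elements. Hence $H(\mathbf J|X_1)\le k'+p\log(e/p)+pn\le k'+C\eta$. By Lemma \ref{lem:lower}(iii) and \eqref{eq:large}, $I_1(\pi)\ge\Lambda-Cr(\theta)$. Finally,
\[
I_s(\pi)\le s\E\|\vartheta\|^2/2\le sM^2N(\theta)/2+k/8\le Cr(\theta).\qedhere
\]
\end{proof}

\begin{lem}\label{lem:block}
For all $n\geq1$ and $\theta\in\R^n$,
\begin{align}
R(\theta,\Pi_n)&\le T(\theta)+Cn\{L+\log(2+T(\theta))\},\label{eq:crude}\\
R(\theta,\Pi_n)&\le V(\theta)+Cr(\theta).\label{eq:fine}
\end{align}
\end{lem}

\begin{proof}
Assume $\theta\in\T^n$. Lemma \ref{lem:basic}(i) and \eqref{eq:sp} give
\[
R(\theta,\Pi_n)\le\sum_i\{\ell(\theta_i)+2\log\ell(\theta_i)\}+CnL .
\]
Lemma \ref{lem:lower}(iii) gives $T(\theta)\ge\sum_i\{\ell(\theta_i)-2\log L-C\}_+$. These two bounds imply \eqref{eq:crude}. For $n<n_0$, \eqref{eq:fine} follows from \eqref{eq:crude}. For $n\ge n_0$, it follows from Lemmas \ref{lem:moderate} and \ref{lem:long}.
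\end{proof}

\subsection{Proof of the principal theorem of Section \ref{sec:adapt}}\label{sub:proof}

Part (ii) follows from \eqref{eq:fine}, because $V(\theta)\le R^*(\Theta)$ for $\theta\in\Theta$.

For part (i), fix $\theta\in\Theta$. Write $T_j,V_j,r_j$ for the values of $T,V,r$ at $\theta_{B_j}$. Divergences add over product measures, so
\[
R(\theta,Q_\infty)=\sum_jR(\theta_{B_j},\Pi_{n_j}).
\]
Since $\Theta$ is solid, products of priors on the boxes give $\sum_jT_j\le R^*$. Let $m_1=\lfloor\frac14\log_2(2+R^*)\rfloor$. The levels $m_1,\ldots,2m_1$ contain at least $m_1+1$ blocks. One of them, $B_{j_0}$, therefore satisfies
\begin{equation}\label{eq:j0}
T_{j_0}\le\frac{CR^*}{\log(2+R^*)},\qquad\sum_{j\le j_0}n_j\le2(2+R^*)^{1/2}.
\end{equation}
By \eqref{eq:blocks}, $L_j\le C\log(2+R^*)$ for $j\le j_0$, and $L_j\ge c\log(2+R^*)$ for $j>j_0$.

We claim that
\begin{equation}\label{eq:super}
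\sum_{j<j_0}T_j+\sum_{j>j_0}\min\{1,n_{j-1}/n_j\}\,V_j\le R^* .
\end{equation}
It is enough to consider finitely many blocks and put zeros in the others. If $\Theta$ is symmetric, take a product of priors that nearly attain $T_j$ for $j<j_0$ and $V_j$ for $j>j_0$. This product is supported in $\Theta$.

If $\Theta$ is monotone, move the prior of each block $j>j_0$ onto $B_{j-1}$. When $n_j\le n_{j-1}$, pad it with zeros. Otherwise, make it exchangeable, which does not decrease $\Delta$ by concavity, and keep its first $n_{j-1}$ coordinates. Discarding observations does not decrease the mean squared error of a remaining coordinate. So, by \eqref{eq:Delta}, the Bayes risk retains at least the fraction $n_{j-1}/n_j$. The resulting product prior is supported in $\Theta$ by (M). This proves \eqref{eq:super}.

From \eqref{eq:blocks} and \eqref{eq:super},
\begin{equation}\label{eq:sum}
\sum_{j<j_0}T_j+\sum_{j>j_0}V_j\le R^*+\frac{CR^*}{\log(2+R^*)},\qquad
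\sum_{j>j_0}r_j\le\frac{C(1+R^*)}{\log^{1/4}(2+R^*)} .
\end{equation}
Apply \eqref{eq:crude} for $j\le j_0$ and \eqref{eq:fine} for $j>j_0$. By \eqref{eq:j0}, the remainders in \eqref{eq:crude} sum to at most $C(2+R^*)^{1/2}\log(2+R^*)$. Together with \eqref{eq:j0} and \eqref{eq:sum}, this proves part (i).\qed

\section{Exact minimax risk}\label{sec:risk}

In this section $\theta$ is again measured in its original units.

\subsection{Principal theorem of Section \ref{sec:risk}}

For $\Theta\subset l_2$ define
\[
\mathcal P(\Theta)=\sup_{\theta\in\Theta}\sum_jn_j\,\Delta\big(G_{\theta_{B_j}/v}\big).
\]
Each term is the Bayes risk of a univariate prediction problem, multiplied by a block size.

\begin{thm}\label{thm:formula}
Let $\gamma_0^{-1}\le\gamma\le\gamma_0$. For every $\varepsilon>0$ and every symmetric or monotone $\Theta$ with $R^*=R^*(\Theta)<\infty$,
\[
|R^*-\mathcal P(\Theta)|\le\frac{C(1+R^*)}{\log^{1/4}(2+R^*)} .
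\]
For every solid, permutation invariant $\Theta\subset\R^n$,
\[
\Big|R^*(\Theta)-\sup_{\theta\in\Theta}n\Delta(G_{\theta/v})\Big|\le C\{L^{-1/4}R^*(\Theta)+e^{-\sqrt L}\}.
\]
\end{thm}

\begin{proof}
Work in the unit $v$. Since $s$ is bounded below, $T(\theta)$ and $\rho(\theta)$ are at most $Cn$ on $\R^n$, and $s\ge M^{-4}$ for $n\ge n_0$. The conclusion of Lemma \ref{lem:moderate} therefore holds for every $n$: for $n<n_0$, take $\theta'=0$ and use \eqref{eq:crude}.

Let $\Theta\subset\R^n$ and $\theta\in\Theta$. The lemma gives $\rho(\theta)\le R^*(\Theta)+Cr(\theta)$. It also gives $R(\theta,Q_n)\le\rho(\theta')+Cr(\theta)$, where $\theta'\in\Theta$. Taking suprema proves the second statement.

For the first, fix $\theta\in\Theta$ and choose $j_0$ as in Subsection \ref{sub:proof}. By \eqref{eq:crude} and \eqref{eq:j0}, the blocks $j\le j_0$ contribute at most $C(2+R^*)^{1/2}\log(2+R^*)$ to each of $R(\theta,Q_\infty)$ and $\sum_j\rho(\theta_{B_j})$. Apply Lemma \ref{lem:moderate} to the other blocks and use \eqref{eq:sum}. Up to the stated remainder, this gives $\sum_j\rho(\theta_{B_j})\le R^*$ and $R(\theta,Q_\infty)\le\sum_{j>j_0}\rho(\theta'_{B_j})$. The last sum is at most $\mathcal P(\Theta)$ because $\Theta$ is solid. Take suprema over $\theta$.
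\end{proof}

\subsection{Examples}

\subsubsection{Besov bodies}

Let $p,q\in(0,\infty]$, $\alpha>(1/p-1/2)_+$ and $\tau=\alpha+1/2$. The Besov body is
\[
\Theta^\alpha_{p,q}(B)=\Big\{\theta:\big\|\big(2^{m(\tau-1/p)}\|\theta_{\mathcal I_m}\|_p\big)_{m\ge0}\big\|_q\le B\Big\}.
\]
For a symmetric distribution $G$ on $\R$, let $|G|_p$ be the $L_p$ norm of a variable with law $G$. Define
\[
\Psi(z)=\sup\Big\{\sum_{l\in\mathbb Z}2^l\Delta(G_l):\ \big\|(2^{l\tau}|G_l|_p)_{l\in\mathbb Z}\big\|_q\le z\Big\}.
\]
Shifting $l$ shows that $\Psi(2^\tau z)=2\Psi(z)$. Thus $\Psi(z)$ equals $z^{2/(2\alpha+1)}$ times a periodic function of $\log z$. The following is the predictive counterpart of the theorem of Donoho and Johnstone \cite{DJ98}.

\begin{cor}\label{cor:besov}
Fix $\gamma>0$ and $B>0$. Then $0<\Psi(z)<\infty$ for $z>0$, and as $\varepsilon\to0$,
\[
\sup_{\theta\in\Theta^\alpha_{p,q}(B)}R(\theta,Q_\infty)\ \sim\ R^*\big(\Theta^\alpha_{p,q}(B)\big)\ \sim\ \Psi(B/v).
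\]
\end{cor}

\begin{proof}
We use two known facts. The map $G\mapsto\mmse_u(G)$ is weakly continuous \cite{WV}, and hence so is $\Delta$. Soft thresholding at $\lambda$ in unit noise has risk at most $e^{-\lambda^2/2}+\min\{x^2,1+\lambda^2\}$ at $x$ \cite{DJ94}. Optimizing $\lambda$ and using \eqref{eq:Delta} shows that $\Delta(G)$ is at most a constant times $y^{p\wedge2}\log(e/y)$ when $|G|_p\le y\le1$. Since $\tau(p\wedge2)>1$ and $\Delta$ is bounded, the series defining $\Psi(z)$ converges uniformly over the feasible families with $z\le2^\tau$. Positivity follows from two-point priors.

Write $\Theta=\Theta^\alpha_{p,q}(B)$, which is bounded in $l_2$ and so has finite minimax risk. Concavity of $\Delta$, applied to the blocks in each level, gives $\mathcal P(\Theta)\le\Psi(B/v)$.

For the converse, write $B/v=2^{J\tau}z$ with $J$ an integer and $z\in[1,2^\tau)$. Pass to a subsequence along which $z\to z_0$. The feasible $G_l$ are tight, the constraint is preserved under weak limits, and the series converges uniformly. Hence $\limsup\Psi(z)\le\Psi(z_0)$.

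Choose a nearly optimal family for $z_0$ with finitely many $G_l\ne\delta_0$, and scale it by a factor slightly below one. Fill each block $B_j$ in level $J+l$ with $v$ times the quantiles of $|x|$ under $G_l$ at $0,1/n_j,\ldots,1-1/n_j$, the quantile at $0$ being $0$. Put zeros in the remaining levels. The resulting symmetrized empirical distributions converge weakly to $G_l$, and their $L_p$ norms are at most $|G_l|_p$. So the vector lies in $\Theta$ for small $\varepsilon$, and $\liminf2^{-J}\mathcal P(\Theta)\ge\Psi(z_0)$.

Thus $\mathcal P(\Theta)\sim\Psi(B/v)\to\infty$. Theorems \ref{thm:formula} and \ref{thm:main} complete the proof.
\end{proof}

\subsubsection{Ellipsoids}

The ellipsoid $\{\sum_ia_i^2\theta_i^2\le B\}$ with $0<a_1\le a_2\le\cdots\to\infty$ is monotone. It contains a cube of every finite dimension, so its minimax risk diverges as $\varepsilon\to0$ with $\gamma\le\gamma_0$. By Theorem \ref{thm:main}, $Q_\infty$ is asymptotically minimax on it. This gives adaptation to the whole sequence $(a_i)$, where \cite{YK} adapts to the two Sobolev parameters. No growth condition on $(a_i)$ is needed.

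\subsubsection{Sparse vectors}

For $k$-sparse vectors in $\R^n$ with $k\to\infty$, $k/n\to0$ and fixed $\gamma$, the minimax risk is asymptotic to $k\log(n/k)/(1+\gamma^2)$ \cite{MJ15}. By Theorem \ref{thm:main}(ii), $Q_n$ attains this constant without knowledge of $k$ and without a condition on the signal strength. More generally, its ratio to the minimax risk tends to one uniformly over $1\le k\le n$ and $\gamma\le\gamma_0$, since that risk is at least $\frac12\log(1/s_0)$.

\section{Sampling from the predictive distribution}\label{sec:sampling}

The blocks are independent under $Q_\infty$, so it suffices to sample from $Q_n$. The posterior is a mixture of two components, corresponding to those of \eqref{eq:prior}. The first is a product of univariate distributions.

For the second, let $f_0,\ldots,f_{K+1}$ be the convolutions of the $K+2$ categories of $G^{(w)}$ with the wrapped normal density of precision $s$. The posterior density of $w$ is proportional to
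\[
\prod_{i=1}^n\sum_{k=0}^{K+1}w_kf_k(X_i).
\]
This function is log-concave on a simplex of dimension $K+1=n^{o(1)}$. The algorithms of \cite{LV} sample from it and approximate its integral, which determines the weight of the second component. Given $w$, the coordinates are independent. We draw each from its univariate periodic posterior and add the future noise.

\section{Discussion and conclusions}\label{sec:disc}

One hierarchical prior attains the exact minimax predictive risk, to first order, on all symmetric and all monotone sets. For comparable noise levels, that risk is determined by univariate Bayes problems.

Neither hypothesis of Theorem \ref{thm:main}(ii) can be dropped. A coordinate axis is solid and has minimax risk $\frac12\log(1/s)$. The union of the $n$ axes has minimax risk at least $(1-s-o(1))\log n$ by Lemma \ref{lem:sparse}, so no procedure adapts to all axes. The permutation orbit of a vector with widely separated coordinates has minimax risk near zero. The union of such orbits contains arbitrarily large cubes and has minimax risk $\frac n2\log(1/s)$.

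The results have limits. The remainder is smaller than the main term only by a power of a logarithm, and we do not claim that it is optimal. The constants in the prior were chosen for the proofs and not for practical performance. The prior is improper and depends on the noise levels. The limit $\gamma\to\infty$, which corresponds to point estimation, is not covered, and Theorem \ref{thm:formula} also needs $\gamma$ bounded below. Triebel bodies in general belong to neither of our classes, and their exact predictive risk is left open.

\appendix
\section{Proofs of Lemmas \ref{lem:basic} and \ref{lem:sparse}}\label{app}

\begin{proof}[Proof of Lemma \ref{lem:basic}]
Let $\varphi_u$ be the centered normal density with precision $u$, and let $f_u$ be its convolution with the periodic lift of $\pi$. On one period, $f_u$ is the density of the wrapped mixture.

(i) The statistic $sX+(1-s)Y$ is sufficient and has precision one. Factorizing the joint density as in \cite{GLX} gives
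\[
R(\theta,\pi)=\E\log\frac{\varphi_1(Z)}{f_1(\theta+Z)}-\E\log\frac{\varphi_s(Z/\sqrt s)}{f_s(\theta+Z/\sqrt s)} .
\]
For $G$ supported in $[-P/3,P/3]$, let $\omega_u(G)$ be the differential entropy of $X_u$ minus that of $X_u\bmod P$. It equals $H(W\,|\,X_u\bmod P)$, where $W$ is the integer nearest to $X_u/P$. Since $\sqrt uP\ge L^2$, we have $\Pr(|W|\ge j)\le2e^{-j^2L^4/72}$ for $j\ge1$. Hence
\[
0\le\omega_u(G)\le H(W)\le Ce^{-cL^4}\le C\eta/n .
\]
The expectation at precision $u$ in the risk identity equals $D_u(\theta,\pi)-m\omega_u(\delta_0)$. Also $I_u(G)-\tilde I_u(G)=\omega_u(G)-\omega_u(\delta_0)$. Both claims follow.

(ii) If $\pi$ is invariant, $D_u(\cdot,\pi)$ is constant on the orbit of $\theta$. So it equals its $\pi_\theta$-average, which is $\tilde I_u(\pi_\theta)$ plus a divergence between the two mixtures. For symmetric $G$ we have $D_u(\theta,G^{\otimes m})=m\int D_u(x,G)\,dG_\theta(x)$, and the same argument applies.

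(iii) The Hessian of $-\log f_u$ is $uI$ minus $u^2$ times a posterior covariance matrix. Thus $g=D_u(\cdot,\pi)$ is non-negative and has Hessian at most $uI$. It follows that
\[
0\le g(\theta-\nabla g(\theta)/u)\le g(\theta)-\|\nabla g(\theta)\|^2/(2u),
\]
which gives the Lipschitz bound. The bound for $\delta_0$ follows from data processing.

(iv) By data processing we may take $u=1$. The density of $\nu$ is at least $\{2(e+|x|)\ell(x)^2\}^{-1}$. With $Z'$ an independent copy of $Z$, Jensen's inequality gives
\[
-\E\log f_1(x+Z)\le\log2+\E\,(\ell+2\log\ell)(|x|+|Z|+|Z'|)\le\ell(x)+2\log\ell(x)+C .
\]
The entropy of the wrapped noise is at least $-C$ by the proof of (i).
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:sparse}]
Put $y=\sqrt u\,\theta$. After rescaling, we observe the representatives $\bar Y_i$ of $y_i+Z_i$ on a circle of length at least $L^2$. Let $\lambda=L-2\sqrt L$, and define
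\[
g_i(x)=\begin{cases}
e^{y_ix}/\cosh(y_ix),&|y_i|\le L^{-1/2},\\
\min\{e^{y_ix-y_i^2/2},\,e^\lambda\},&L^{-1/2}<|y_i|\le3\sqrt L,\\
1+e^\lambda1\{|x|>\sqrt{2L}\},&|y_i|>3\sqrt L .
\end{cases}
\]
Let $g(x)=\prod_ig_i(x_i)$, and let $\bar g$ be the average of $g$ over signed permutations. The ratio $g/\bar g$ has mean one under every invariant law. The variational formula for divergence therefore gives
\begin{equation}\label{eq:DV}
\Do_u(\theta)\ge\sum_i\E\log g_i(\bar Y_i)-\E\log\bar g(\bar Y).
\end{equation}

First we show that the sum is at least $(1-CL^{-1/2})F_u(\theta)-C\eta$. In the first two cases $\log g_i$ is Lipschitz with constant $6\sqrt L$. So replacing $\bar Y_i$ by $y_i+Z_i$ changes the expectation by at most $Ce^{-cL^4}\leq C\eta/n$. After this replacement we have the following bounds.
\begin{itemize}
\item If $|y_i|\le L^{-1/2}$, the expectation is at least $(1-1/L)y_i^2/2$ by \eqref{eq:sign}.
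\item If $1/L<y_i^2\le\lambda$, it is at least
\[
y_i^2/2-|y_i|\,\E(Z-\sqrt\lambda/2)_+\ge y_i^2/2-y_i^2\sqrt L\,e^{-\lambda/8}.
\]
\item If $\lambda<y_i^2\le9L$, it is at least $\min\{y_i^2/2,\lambda\}-|y_i|\ge\min\{y_i^2/2,L\}-5\sqrt L$, and this minimum is at least $L/4$.
\end{itemize}
If $|y_i|>3\sqrt L$, the event $|\bar Y_i|\le\sqrt{2L}$ requires $|Z_i|\ge(3-\sqrt2)\sqrt L$. So the expectation is at least $\lambda(1-2e^{-L})$. This proves the bound on the sum.

Second, we bound the last term of \eqref{eq:DV}. Let $J=\{i:|y_i|>L^{-1/2}\}$, so that $|J|\le LM^9$. Put $\bar g_i(x)=\{g_i(x)+g_i(-x)\}/2$. Then $\bar g_i=1$ for $i\notin J$. Comparing sampling without replacement and with replacement gives
\[
\bar g(x)\le\Big(\frac m{m-|J|}\Big)^{|J|}\prod_{i\in J}\frac1m\sum_{j=1}^m\bar g_i(x_j).
\]
For $i\in J$ we have $g_i\le2e^\lambda$, and the mean of $g_i$ under pure wrapped noise is at most $1+2e^{\lambda-L}$. By Taylor's formula, the $L_1$ distance between $\frac12\{\mathcal N(y_j,1)+\mathcal N(-y_j,1)\}$ and $\mathcal N(0,1)$ is at most $2\min\{y_j^2,1\}$. Wrapping does not increase this distance. Hence
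\[
\frac1m\sum_j\E\,\bar g_i(\bar Y_j)\le1+2e^{\lambda-L}+\frac{4e^\lambda N(\theta)}m\le1+CM^9e^{-2\sqrt L}.
\]
By Jensen's inequality,
\[
\E\log\bar g(\bar Y)\le C|J|^2/n+C|J|M^9e^{-2\sqrt L}\le C\eta,
\]
because $M=e^{L^{1/3}}$. Substituting both bounds in \eqref{eq:DV} proves the lemma.
\end{proof}

\end{document}
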